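\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\gap}{gap}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[The gap above the diagonal XXZ interface]{The energy gap above the diagonal interface of the XXZ model, from the isotropic point to the Ising limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the spin $\frac12$ XXZ ferromagnet with anisotropy $\Delta=(q+q^{-1})/2$ in a cylinder of $\Z^d$, $d\ge2$, of width $L$ and height $H$, whose axis is the diagonal. Caputo and Martinelli proved that the gap above the interface ground states is of order $L^{-2}$, with constants whose dependence on $q$ was left open. We determine the gap in every sector, up to constants that depend only on $d$. For $d=3$ its inverse is of order
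\[
\min\Big\{H,\frac1{1-q}\Big\}^2+\frac{L^2}{q^2}\Big(1+\frac{\log L}{1+k+qL^2}\Big),
\]
where $k$ is the distance of the number of up spins from the nearest value that gives a flat interface. In particular, the law $L^{-2}$ does not hold uniformly in the Ising limit. It acquires a logarithmic correction for $d=3$ and a power correction for $d\ge4$. The proof uses the associated asymmetric exclusion process.

\medskip
\noindent{\em MSC: 82B10, 82B20, 60K35.}

\noindent{\bf Key words and phrases}: XXZ model, quantum interface, asymmetric exclusion process, spectral gap, Ising limit.
\end{abstract}
\maketitle

\section{Introduction}

The XXZ ferromagnet with anisotropy $\Delta=(q+q^{-1})/2$, $0<q<1$, has explicit ground states with an interface orthogonal to the direction $11\cdots1$ \cite{ASW,GW}. In a cylinder along this direction, with suitable fields on the two bases, there is one such state for each number $n$ of up spins. In one dimension the gap above these states was computed by Koma and Nachtergaele \cite{KN}. In higher dimensions the spectrum is gapless in infinite volume \cite{Ma}, and one asks how the gap closes.

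For $d=3$, Bolina, Contucci, Nachtergaele and Starr \cite{BCNS} constructed excitations of linear size $r$ with energy at most $100\,q^{2(1-\delta)}(1-q^2)^{-1}r^{-2}$. The exponent $\delta\in[0,\frac12]$ depends on the filling of the interface layer, and equals $\frac12$ when that layer is complete. Caputo and Martinelli \cite{CM1} then proved that in a cylinder of width $L=2^j$
\begin{equation}\label{old}
C(q)^{-1}L^{-2}\le\gap\le C(q)L^{-2},
\end{equation}
uniformly in the height $H$ and in $n$. They point out that they do not control $C(q)$. In \cite{CM2} they extended \eqref{old} to all dimensions and all spins $S$, with $SL^{-2}$ in place of $L^{-2}$, again for fixed $q$. These results do not give the order of the gap when $q$ varies with the volume, and they do not detect any dependence on $n$ or $H$.

Our main result, Theorem \ref{main}, gives the order of the gap for all values of $q,L,H,n$ simultaneously. The inverse gap is comparable to a sum of three times.

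The first is the relaxation time of a one dimensional chain. The second is the diffusive time $L^2/q^2$. Thus the prefactor of $L^{-2}$ is of order $q^2$ at every filling, whereas the ansatz of \cite{BCNS} gives $q$ for a complete layer.

The third time has no counterpart in \eqref{old}. It can be understood heuristically by regarding up spins as particles. Let $V=L^{d-1}$ be the size of a layer, let $q$ be small, and let $n=hV+k$ with $0\le k\ll V$. The interface is then flat, apart from about $k+qV$ particles above it and some holes below it. These defects move at rate $q^2$, and a hole disappears only when it meets a particle. If particles are scarce and $d\ge3$, meeting one takes longer than crossing the cylinder. For example, for $d=3$, $k=0$ and $qL^2\le1$, the gap is of order $q^2/(L^2\log L)$.

As in \cite{Al,CM1}, we pass to a reversible exclusion process. For the lower bound on the gap we avoid the recursions of \cite{CM1,CM2} and the equivalence of ensembles. A coupling gives a Poincar\'e inequality with an absolute constant for conditioned Bernoulli variables. From it we deduce a mean field inequality, a quantitative relative of the main theorem of \cite{CM2}. To return to the lattice we compute a negative Sobolev norm, which is the source of the logarithm. The upper bound uses explicit test functions, one of which is the cost of an optimal matching between holes and particles.

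Several ideas come from earlier work. The use of one dimensional sticks is from \cite{BCNS,CM1,CM2}. Writing a difference of conditional expectations as a gradient plus covariances goes back to \cite{LY,CaM}. The chain in Proposition \ref{bern} is a variant, with unequal removal rates, of the down--up walk of \cite{ALOV}; see also \cite{HS}. The test function in Lemma \ref{U2} contains a corrector, in the spirit of the variational formula for the diffusion coefficient \cite{Sp}. Meeting times and effective resistances are also known to govern the relaxation of coalescing and facilitated systems \cite{HMT,Sh}.

The paper is organized as follows.
\begin{itemize}
\item Section 2 defines the model and states the results.
\item Section 3 contains three general estimates.
\item Section 4 proves the lower bound on the gap, assuming the mean field inequality (Theorem \ref{MF}).
\item Section 5 proves the mean field inequality.
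\item Section 6 proves the upper bound on the gap.
\end{itemize}

\section{Setup and Main Results}

Throughout, $d,L,H\ge2$ and $q\in(0,1)$. The letters $C,c$ denote positive constants that depend only on $d$, and $a\asymp b$ means $ca\le b\le Ca$.

\subsection{Layers, sticks and bonds}
Let $e_1,\dots,e_d$ be the unit vectors of $\Z^d$, and let $\sigma(\ell)\in\{1,\dots,d\}$ be congruent to $\ell+1$ modulo $d$. For $z\in Q=\{0,\dots,L-1\}^{d-1}$ and $0\le\ell\le H-1$ we write $(z,\ell)$ for the site
\[
e_{\sigma(0)}+\dots+e_{\sigma(\ell-1)}+\sum_{i=1}^{d-1}z_i(e_i-e_{i+1}).
\]
These sites form the cylinder $\Lambda$. For $d=3$ it is the cylinder $\Sigma_{L,H}$ of \cite{CM1}. The coordinates of a site $x$ are denoted $(z_x,\ell_x)$. A \emph{layer} is a set of sites with fixed $\ell$, and a \emph{stick} is a set of sites with fixed $z$. There are $V=L^{d-1}$ sticks.

A \emph{bond} is a pair $b=(x,y)$ of sites of $\Lambda$ with $y=x+e_i$ for some $i$. Let $\hat e_i$ be the unit vectors of $\Z^{d-1}$ and let $\sigma=\sigma(\ell)$. Then $(z,\ell)$ and $(z',\ell+1)$ form a bond exactly when $z'-z$ belongs to
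\begin{equation}\label{shifts}
\mathcal S_\sigma=\{0\}\cup\{\hat e_i+\dots+\hat e_{\sigma-1}:1\le i<\sigma\}\cup\{-\hat e_\sigma-\dots-\hat e_i:\sigma\le i<d\}.
\end{equation}

\subsection{Interface ground states and the exclusion process}
The Hamiltonian is $\cH=\sum_b\cH_b$, where for $b=(x,y)$
\[
\cH_b=-\Delta^{-1}(S^1_xS^1_y+S^2_xS^2_y)-S^3_xS^3_y+\tfrac12\sqrt{1-\Delta^{-2}}\,(S^3_y-S^3_x)+\tfrac14 .
\]
We label the basis vectors by $\alpha\in\{0,1\}^\Lambda$. An up spin, $\alpha_x=1$, is a particle, and a down spin is a hole. Let $\cH_n$ be the restriction of $\cH$ to the sector with $n$ particles, $1\le n\le HV-1$. Its ground state is $\psi_n(\alpha)=\prod_xq^{\ell_x\alpha_x}$, with energy zero \cite{ASW}.

Put $\theta=q^2$, and let $\nu(\alpha)\propto\theta^{\sum_x\ell_x\alpha_x}$ be the corresponding probability measure on configurations with $n$ particles. Write $\alpha^{xy}$ for $\alpha$ with the values at $x$ and $y$ exchanged, and $\nabla_{xy}f(\alpha)=f(\alpha^{xy})-f(\alpha)$. Define
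\[
D_{xy}(f)=\frac12\sum_\alpha\min\{\nu(\alpha),\nu(\alpha^{xy})\}\,(\nabla_{xy}f(\alpha))^2,\qquad \cD(f)=\sum_bD_b(f).
\]
For a bond $b=(x,y)$ we have
\begin{equation}\label{Db}
D_b(f)=\nu\big((1-\alpha_x)\alpha_y(\nabla_bf)^2\big)=\theta\,\nu\big(\alpha_x(1-\alpha_y)(\nabla_bf)^2\big).
\end{equation}
Since $\cH_b|\alpha\rangle=(q+q^{-1})^{-1}(q^{\alpha_x-\alpha_y}|\alpha\rangle-|\alpha^{xy}\rangle)$, the energy of the vector $f\psi_n/\|\psi_n\|$ is $\cD(f)/(1+\theta)$. This is the ground state transformation of \cite{Al,CM1}. It gives
\begin{equation}\label{tau}
\frac1{\gap(\cH_n)}=(1+\theta)\,\tau,\qquad \tau:=\sup_{f\ne\mathrm{const}}\frac{\Var_\nu f}{\cD(f)}.
\end{equation}

\subsection{Main results}
Define
\begin{equation}\label{par}
\xi=\min\Big\{H,\frac1{1-q}\Big\},\qquad k=\min_{1\le h\le H-1}|n-hV|,\qquad m=1+k+qV .
\end{equation}
Note that $k\le V-1$, so $m\le2V$. Let $R=L$ if $d=2$, $R=\log L$ if $d=3$, and $R=1$ if $d\ge4$.

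\begin{Th}\label{main}
For all $q\in(0,1)$, all $L,H\ge2$ and all $1\le n\le HV-1$,
\[
\frac1{\gap(\cH_n)}\;\asymp\;\xi^2+\frac{L^2}{q^2}+\frac{RV}{q^2m}.
\]
\end{Th}

For $d=2$ the third term never exceeds the second. The gap of the full Hamiltonian is obtained by putting $k=0$. The theorem also identifies the best constants in \eqref{old}.

\begin{Cor}
We have $\sup_{L,H,n}L^2\gap(\cH_n)\asymp q^2$, and
\[
\inf_{L,H,n}L^2\gap(\cH_n)\asymp(1-q)^2\times
\begin{cases}q^2&d=2,\\ q^2/\log(2/q)&d=3,\\ q^{2+\frac{d-3}{d-1}}&d\ge4.\end{cases}
\]
\end{Cor}
\begin{proof}
The supremum is attained, up to a constant, at $H=2$ and $n=1$. For the infimum take $k=0$ and $H\ge(1-q)^{-1}$. It remains to maximize $1+RV/(L^2(1+qV))$ over $L$. This quantity is bounded if $d=2$. If $d\ge3$, its maximum is attained, up to a constant, when $V\asymp1/q$.
\end{proof}

The lower bound on the gap extends to every spin $S$. For spin $S$, the field in $\cH_b$ is multiplied by $2S$ and the constant $\frac14$ is replaced by $S^2$. We then put $V=2SL^{d-1}$, label the sectors by $n=\sum_x(S^3_x+S)$, and define $k$ and $m$ by \eqref{par}.

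\begin{Th}\label{spin}
For every $S\in\frac12\mathbb N$ and all $q,L,H,n$ as above,
\[
\frac1{\gap(\cH_n)}\le\frac CS\Big[\xi^2+\frac{L^2}{q^2}+\frac Vm\Big(1+\frac R{Sq^2}\Big)\Big].
\]
\end{Th}

Since $V/m\le1/q$, this is a bound $\gap\ge c(q)SL^{-2}$ as in \cite{CM2}, with an explicit constant. We do not claim that it is sharp when $S\to\infty$ and $q\to0$ together.

\section{Preliminary Results}

\subsection{Conditioned Bernoulli measures}
Let $I$ be a finite set with positive weights. Let $\nu_a$ be the law of a random $a$-element subset, chosen with probability proportional to the product of its weights, and let $Z_a$ be the normalizing sum. The measure $\nu$ is of this form. We use four standard facts. The first follows from Newton's inequalities, and the others from the theory of strongly Rayleigh measures \cite{BBL}.
\begin{itemize}
\item[(B1)] $Z_{a+1}/Z_a$ is nonincreasing in $a$.
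\item[(B2)] Under $\nu_a$, the indicators of two distinct points have nonpositive covariance.
\item[(B3)] $\nu_a$ and $\nu_{a+1}$ can be coupled so that the first set is contained in the second.
\item[(B4)] Under $\nu_a$, the number of points in a given subset of $I$ has the law of a sum of independent Bernoulli variables.
\end{itemize}
Below, $T+x$ and $T-x$ denote the addition and removal of a point.

\begin{Pro}\label{bern}
Let $p_x\in(0,1)$, $x\in I$, be such that $n=\sum_xp_x$ is an integer. Let $\mu$ be the law of the random set $S$ that contains each $x$ independently with probability $p_x$. Put $Z=\mu(|S|=n)$ and $\nu=\mu(\cdot\mid|S|=n)$. Then, for any function $f$ on $n$-sets and any function $\bar f$ on $(n-1)$-sets,
\[
\Var_\nu f\le\frac{156}Z\sum_{|T|=n-1}\mu(T)\sum_{x\notin T}p_x\big(f(T+x)-\bar f(T)\big)^2 .
\]
\end{Pro}
\begin{proof}
Put $B(T)=\sum_{y\notin T}p_y$. Consider the following chain on $n$-sets. Each $x\in S$ is removed at rate $1-p_x$, and is replaced by $y\notin S-x$ with probability $p_y/B(S-x)$. Since $\mu(T+x)(1-p_x)=\mu(T)p_x$, the chain is reversible for $\nu$, and its Dirichlet form is
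\[
Z^{-1}\sum_T\mu(T)\min_{s\in\mathbb R}\sum_{x\notin T}p_x(f(T+x)-s)^2 .
\]
It suffices to show that its gap is at least $1/156$. We use path coupling \cite{BD}.

Let $S=T+a$ and $S'=T+a'$, with $a\ne a'$ and $\varepsilon=p_a-p_{a'}\ge0$. Call $\{a,a'\}$ the discrepancy, and put $B=B(T)$. Then $B\ge p_a+p_{a'}$ and $\sum_{x\in T}(1-p_x)=B-1$. We couple the transitions as follows.

(i) At rate $1-p_a$, remove $a$ from $S$ and $a'$ from $S'$, and add the same point to both. The two copies merge.

(ii) At rate $\varepsilon$, only $S'$ moves, to $T+y$ with probability $p_y/B$. The discrepancy becomes $\{a,y\}$, and the copies merge if $y=a$.

(iii) Each $x\in T$ is removed from both sets at rate $1-p_x$. Put $B_x=B+p_x-p_{a'}$. There are three possibilities.
\begin{itemize}
\item With probability $p_y/B_x$, the same point $y\notin T-x+a+a'$ is added to both sets. The discrepancy is unchanged.
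\item With probability $p_{a'}/B_x$, we add $a'$ to $S$ and $a$ to $S'$. The copies merge.
\item With the remaining probability $\varepsilon/B_x$, we add $a$ to $S'$, and we add to $S$ a point $y\notin T-x+a$ chosen with probability $p_y/(B_x-\varepsilon)$. The discrepancy becomes $\{y,a'\}$, and the copies merge if $y=a'$.
\end{itemize}
The marginals are correct because $B(S'-x)=B_x$ and $B(S-x)=B_x-\varepsilon$. The copies differ by one exchange until they merge, and they move together afterwards.

Let $\kappa=\sum_{x\in T}(1-p_x)/B_x$. Then $\frac{B-1}{B+1}\le\kappa\le1$. The discrepancy is replaced by another one at rate at most $2\varepsilon$. The copies merge at rate at least
\[
1-p_a+\varepsilon p_a/B+\kappa p_{a'}.
\]
Call the discrepancy \emph{mixed} if $p_a>\frac12\ge p_{a'}$, and \emph{pure} otherwise.

For a pure discrepancy, $2\varepsilon\le1$ and the merging rate is at least $\frac1{12}$. This is clear if $p_a\le\frac12$, so let $p_{a'}>\frac12$. If $B\ge\frac32$, then $\kappa p_{a'}\ge\frac1{10}$. If $B<\frac32$, then $p_{a'}\le\frac34$, and the rate is at least $1-p_a+\varepsilon/3\ge(1-p_{a'})/3\ge\frac1{12}$.

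A mixed discrepancy disappears or becomes pure at rate at least $\frac1{10}$. To see this, let $B_+$ be the sum of $p_y$ over $y\notin T$ with $p_y>\frac12$. If $B_+\ge B/4$, then (i) and (ii) give the rate $1-p_a+\varepsilon/4\ge\frac18$. Otherwise $B>4p_a>2$, so $\kappa\ge\frac13$. In the last case of (iii), the point $y$ then satisfies $p_y\le\frac12$ with probability at least $\frac34B/(B+\frac12)\ge\frac35$. This gives the rate $\kappa(p_{a'}+\frac35\varepsilon)\ge p_a/5\ge\frac1{10}$.

Let $\Phi$ equal $0$, $1$ and $\frac{14}{13}$ on merged, pure and mixed pairs respectively. Its drift is at most $\frac1{13}-\frac1{12}$ on pure pairs and at most $-\frac1{130}$ on mixed pairs. Hence $\mathbb E\Phi_t\le e^{-t/156}\Phi_0$.

Finally, let $f$ be a nonconstant eigenfunction with eigenvalue $-\lambda$. Start the coupling from a pair of neighbours that maximizes $|f(S)-f(S')|/\Phi(S,S')$. This gives $e^{-\lambda t}\le e^{-t/156}$.
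\end{proof}

\subsection{Moving particles}
Let $M=(M_\ell)$ and $N=(N_z)$ be the numbers of particles in the layers and in the sticks. Given $M$, the layers are independent and uniformly distributed. Given $N$, the sticks are independent. We introduce three forms.
\begin{itemize}
\item $\cD^{\rm v}$ is the part of $\cD$ that comes from bonds inside a stick.
\item $\cD^{\rm h}=\sum_\ell\cD^{\rm h}_\ell$, where $\cD^{\rm h}_\ell$ is the sum of $D_{(z,\ell)(z',\ell)}$ over nearest neighbour pairs $\{z,z'\}$ of $Q$.
\item $\cK=V^{-1}\sum_\ell\sum_{\{z,z'\}}D_{(z,\ell)(z',\ell)}$, where the sum is over all unordered pairs.
\end{itemize}

\begin{Le}\label{move}
For every $f$,
\[
\nu\big(\Var(f\mid M)\big)\le\cK(f),\qquad \cK(f)\le CL^2\cD^{\rm h}(f),\qquad\cD^{\rm h}(f)\le C\theta^{-1}\cD(f).
\]
\end{Le}
\begin{proof}
The Bernoulli--Laplace model with rate $1/V$ for each pair has gap $1$ \cite{DS}. The first bound follows by tensorization over the layers.

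Exchanges inside a layer preserve $\nu$. For a path $x_0,\dots,x_r$ of distinct sites in a layer, write the exchange of $x_0$ and $x_r$ as a product of $2r-1$ exchanges along the path. This gives
\begin{equation}\label{path}
D_{x_0x_r}\le4r\sum_{i=1}^rD_{x_{i-1}x_i}.
\end{equation}
As in \cite{DSC}, join each pair of points of $Q$ by adjusting one coordinate at a time. These paths have length at most $dL$, and each edge lies on at most $CLV$ of them. This proves the second bound.

For the third, let $x$ and $x'$ lie in the same layer and have a common neighbour $y$ in $\Lambda$. Suppose $\alpha_x=1$ and $\alpha_{x'}=0$. We pass from $\alpha$ to $\alpha^{xx'}$ by the exchanges $xy,\,x'y$ if $\alpha_y=0$, and by $x'y,\,xy$ if $\alpha_y=1$. The intermediate configuration has weight at least $\theta\nu(\alpha)$, and no step is used by two different $\alpha$. Therefore
\begin{equation}\label{two}
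D_{xx'}\le2\theta^{-1}(D_{xy}+D_{x'y}).
\end{equation}
Take $\sigma=\sigma(\ell)$, or $\sigma=\sigma(\ell-1)$ if $\ell=H-1$. By \eqref{shifts}, the sites $(z,\ell)$ and $(z',\ell)$ have a common neighbour whenever $z'-z\in\pm\mathcal S_\sigma$.

Such steps connect the vertices of each unit cube of $Q$ without leaving that cube. Indeed, suppose that the coordinates $\sigma,\dots,i-1$ can be changed at will. To raise coordinate $i$, set them to their lower values, add $\hat e_\sigma+\dots+\hat e_i$, and then reset them. The coordinates below $\sigma$ are treated symmetrically. Every nearest neighbour pair of $Q$ lies in a unit cube, so \eqref{path} and \eqref{two} give the third bound.
\end{proof}

\subsection{A transport estimate}
Let $\mathcal A$ and $\mathcal A'$ be disjoint sets of configurations. Let $\mathcal M\subset\mathcal A\times\mathcal A'$ be a nonempty set of \emph{moves}, on which $\nu(\alpha')/\nu(\alpha)$ is a constant not smaller than $1$. Let $X(\alpha)$ be the number of moves that start at $\alpha$, and $X'(\alpha')$ the number that end at $\alpha'$. Put $\bar X=\nu(X\mid\mathcal A)$ and $\bar X'=\nu(X'\mid\mathcal A')$.

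\begin{Le}\label{trans}
For every $f$,
\begin{multline*}
\frac13\sum_{\mathcal M}\nu(\alpha)\big(\nu(f\mid\mathcal A')-\nu(f\mid\mathcal A)\big)^2\le\sum_{\mathcal M}\nu(\alpha)\big(f(\alpha')-f(\alpha)\big)^2\\
+\nu(\mathcal A)\frac{\Cov(f,X\mid\mathcal A)^2}{\bar X}+\nu(\mathcal A')\frac{\Cov(f,X'\mid\mathcal A')^2}{\bar X'}.
\end{multline*}
\end{Le}
\begin{proof}
Choose a move with probability proportional to $\nu(\alpha)$. Its endpoints have densities $X/\bar X$ and $X'/\bar X'$ with respect to $\nu(\cdot\mid\mathcal A)$ and $\nu(\cdot\mid\mathcal A')$. Hence
\[
\nu(f\mid\mathcal A')-\nu(f\mid\mathcal A)=\mathbb E[f(\alpha')-f(\alpha)]+\frac{\Cov(f,X\mid\mathcal A)}{\bar X}-\frac{\Cov(f,X'\mid\mathcal A')}{\bar X'} .
\]
Square this identity and use $\sum_{\mathcal M}\nu(\alpha)=\nu(\mathcal A)\bar X\le\nu(\mathcal A')\bar X'$.
\end{proof}

\section{Proof of the Lower Bound on the Gap}

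\subsection{The mean field inequality}
The following statement does not involve the geometry of $Q$. It is proved in Section 5.

\begin{Th}\label{MF}
There is an absolute constant $C$ such that, for any number $V\ge2$ of sticks, all $q,H,n$ and every $f$,
\[
\Var_\nu f\le C\,\frac Vm\,\big[\cK(f)+\xi^2\cD^{\rm v}(f)\big].
\]
\end{Th}

For $q\ge\frac12$ we have $V/m\le2$. Lemma \ref{move} then gives $\tau\le C(L^2+\xi^2)$, which is the required bound. For small $q$ the same argument would multiply $L^2$ by $V/m$, and this is too large. We therefore apply Theorem \ref{MF} only to the projection of $f$ on functions of $M$.

\subsection{Projection on the layer numbers}
\begin{Pro}\label{proj}
If $g=\nu(f\mid M)$, then $\cD^{\rm v}(g)\le3\cD^{\rm v}(f)+CR\,\cD^{\rm h}(f)$.
\end{Pro}
\begin{proof}
Fix $\ell$. We apply Lemma \ref{trans} to the moves of one particle from layer $\ell+1$ to layer $\ell$ along a stick. The sets $\mathcal A$ and $\mathcal A'$ are the level sets of $M$ before and after the move, and
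\[
X=\sum_z\alpha_{(z,\ell+1)}(1-\alpha_{(z,\ell)}),\qquad X'=\sum_z\alpha_{(z,\ell)}(1-\alpha_{(z,\ell+1)}).
\]
Condition on $M$ and put $\rho_\ell=M_\ell/V$. The covariance matrix of the variables in layer $\ell$ is $v_\ell$ times the projection orthogonal to the constants, where
\begin{equation}\label{v}
v_\ell=\frac{M_\ell(V-M_\ell)}{V(V-1)}\le2\rho_\ell(1-\rho_\ell).
\end{equation}
Let $\varphi_j$, $1\le j<V$, be orthonormal nonconstant eigenvectors of the graph Laplacian of $Q$, with eigenvalues $\lambda_j>0$. Put $U_j^\ell=\sum_z\varphi_j(z)\alpha_{(z,\ell)}$. Then
\[
X-\nu(X\mid M)=-\sum_z(\alpha_{(z,\ell)}-\rho_\ell)(\alpha_{(z,\ell+1)}-\rho_{\ell+1})=-\sum_jU_j^\ell U_j^{\ell+1}.
\]
The products $U_j^\ell U_j^{\ell+1}$ are orthogonal and have squared norm $v_\ell v_{\ell+1}$. They are eigenfunctions, with eigenvalues $-\lambda_j$, of the symmetric exclusion process in layer $\ell$. The Dirichlet form of this process is $\cD^{\rm h}_\ell(\cdot\mid M)$, that is, $\cD^{\rm h}_\ell$ computed with $\nu(\cdot\mid M)$. By Cauchy--Schwarz,
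\[
\Cov(f,X\mid M)^2\le v_\ell v_{\ell+1}\Big(\sum_j\lambda_j^{-1}\Big)\cD^{\rm h}_\ell(f\mid M).
\]
The eigenvalues are $\sum_i2(1-\cos(\pi s_i/L))\ge4|s|^2/L^2$, with $s\in Q\setminus\{0\}$. Hence $\sum_j\lambda_j^{-1}\le CRV$. Moreover, $Vv_\ell v_{\ell+1}\le4V\rho_{\ell+1}(1-\rho_\ell)=4\nu(X\mid M)$. Thus
\[
\Cov(f,X\mid M)^2\le CR\,\nu(X\mid M)\,\cD^{\rm h}_\ell(f\mid M).
\]
The same bound holds for $X'$. Insert both in Lemma \ref{trans} and sum over $M$ and $\ell$.
\end{proof}

Now let $q<\frac12$, so that $\xi\le2$. Since $\cK(g)=0$, Theorem \ref{MF}, Proposition \ref{proj} and Lemma \ref{move} give
\begin{align*}
\Var_\nu f&=\nu\big(\Var(f\mid M)\big)+\Var_\nu g\le\cK(f)+C\frac Vm\cD^{\rm v}(g)\\
&\le C\Big(L^2+\frac{RV}m\Big)\cD^{\rm h}(f)+C\frac Vm\cD^{\rm v}(f)\le\frac C\theta\Big(L^2+\frac{RV}m\Big)\cD(f).
\end{align*}
By \eqref{tau}, this proves the lower bound on the gap in Theorem \ref{main}.

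\subsection{Proof of Theorem \ref{spin}}
As in \cite{CM2}, represent the spin at $x$ by $2S$ spins $\frac12$ at sites $x_1,\dots,x_{2S}$. The spin $S$ bond Hamiltonian is the restriction of $\sum_{i,j}\cH_{(x_i,y_j)}$ to the vectors that are symmetric in the copies of each site. We now have $V=2SL^{d-1}$ sticks. Let $\cD$, $\cD^{\rm v}$ and $\cD^{\rm h}$ be the sums of the previous forms over the $2S$ copies of $\Lambda$.

For symmetric $f$, the quantity $D_{x_iy_j}(f)$ does not depend on $i,j$, and $D_{x_ix_j}(f)=0$. The energy is therefore $2S\,\cD(f)/(1+\theta)$. For the same reason, $\cK(f)$ is the sum of the corresponding forms of the copies, so Lemma \ref{move} still holds.

In the proof of Proposition \ref{proj} we may replace $X$ by its symmetrization, without changing its covariance with $f$. After centering, this is $-\sum_jU_j^\ell U_j^{\ell+1}$, where now $1\le j<L^{d-1}$ and
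\[
U_j^\ell=(2S)^{-1/2}\sum_{z,i}\varphi_j(z)\alpha_{(z,\ell)_i}.
\]
Since $\sum_j\lambda_j^{-1}\le CRV/S$, the proposition holds with $R/S$ in place of $R$. The arguments above for $q\ge\frac12$ and $q<\frac12$ then give the result.\qed

\section{Proof of Theorem \ref{MF}}

The map that reverses the order of the layers and exchanges particles with holes preserves $\cK$, $\cD^{\rm v}$ and $m$. We may therefore assume $n\le HV/2$.

\subsection{Reduction to the stick numbers}
By \cite{KN}, the smallest nonzero eigenvalue of the Hamiltonian of one stick is $1-\Delta^{-1}\cos(\pi/H)$. This is at least $c\xi^{-2}$. Let $\Var_z$ denote the variance conditioned on all the sticks other than $z$. Tensorization gives
\begin{equation}\label{stick}
\nu\big(\Var(f\mid N)\big)\le\sum_z\nu(\Var_zf)\le C\xi^2\cD^{\rm v}(f).
\end{equation}

Put $F=\nu(f\mid N)$. Fix $z\ne z'$, and apply Lemma \ref{trans} to the moves of one particle from stick $z$ to stick $z'$ inside a layer. Now $\mathcal A$ and $\mathcal A'$ are level sets of $N$, and $X=\sum_\ell\alpha_{(z,\ell)}(1-\alpha_{(z',\ell)})$.

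By (B2) and the independence of the sticks, the terms of $X$ have nonpositive covariances given $N$. Hence $\Var(X\mid N)\le\nu(X\mid N)$. Since $X$ depends on two sticks only,
\[
\Cov(f,X\mid N)^2\le\nu(X\mid N)\,\nu(\Var_zf+\Var_{z'}f\mid N).
\]
The same holds for $X'$. Summing over $N$ and over $\{z,z'\}$, we obtain
\begin{equation}\label{KF}
\cK(F)\le3\cK(f)+6\sum_z\nu(\Var_zf).
\end{equation}
In view of \eqref{stick}, \eqref{KF} and $V/m\ge\frac12$, it remains to prove that
\begin{equation}\label{goal}
\Var_\nu F\le C\frac Vm\cK(F)\qquad\text{for every function $F$ of $N$.}
\end{equation}

\subsection{Estimates for one stick}
Choose $p_\ell\in(0,1)$ with $p_\ell/(1-p_\ell)$ proportional to $\theta^\ell$ and $\sum_\ell p_\ell=\rho:=n/V$. Let $\mu$ be the product measure with density $p_\ell$ in layer $\ell$. Then $\nu$ is $\mu$ conditioned to have $n$ particles. Put
\[
\chi=\sum_\ell\min\{p_\ell,1-p_\ell\}.
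\]
Let $\pi$ be the law of $N_z$ under $\mu$. Let $w(a)=\pi(a+1)/\pi(a)$ and $u_a(\ell)=\mu(\alpha_{(z,\ell)}\mid N_z=a)$. By (B1) and (B3), $w$ is nonincreasing and $u_a(\ell)$ is nondecreasing in $a$. Adding a particle at height $\ell$ shows that, for $a<H$,
\begin{equation}\label{add}
w(a)(1-p_\ell)u_{a+1}(\ell)=p_\ell(1-u_a(\ell)).
\end{equation}
Define
\begin{gather*}
\beta(a)=\sum_\ell p_\ell(1-u_a(\ell)),\qquad\delta(a)=\sum_\ell(1-p_\ell)u_a(\ell),\\
r(a,a')=\sum_\ell u_a(\ell)(1-u_{a'}(\ell)),\qquad\Gamma(a,a')=w(a)\,r(a+1,a').
\end{gather*}
The function $\beta$ is nonincreasing, $\delta$ is nondecreasing, and both change by at most $1$ in one step. Also
\begin{equation}\label{bd}
\beta(a)-\delta(a)=\rho-a,\qquad\beta(a)+\delta(a)\ge\chi .
\end{equation}
By \eqref{add}, $\beta(a)=w(a)\delta(a+1)$, and $\Gamma$ is symmetric on $\{0,\dots,H-1\}^2$. We call $a$ \emph{high} if $w(a)\le1$, and \emph{low} otherwise.

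\begin{Le}\label{pair}
Let $H>a\ge a'\ge0$ and $r=r(a+1,a')$. Then
\begin{equation}\label{rlow}
r\ge\delta(a+1)-\delta(a'+1),\qquad r\ge\beta(a')-\beta(a).
\end{equation}
Moreover, the ratio $\beta(a)\beta(a')/\Gamma(a,a')=\delta(a+1)\beta(a')/r$ is at most
\begin{itemize}
\item[(i)] $\chi+\beta(a')\le2\chi+1$, if $a$ and $a'$ are both high;
\item[(ii)] $\chi+\delta(a+1)\le2\chi+1$, if they are both low;
\item[(iii)] $\min\{\delta(a+1),\beta(a')\}$, if $a$ is high and $a'$ is low.
\end{itemize}
\end{Le}
\begin{proof}
We have $r\ge\sum_\ell(u_{a+1}(\ell)-u_{a'}(\ell))=a+1-a'$, which gives \eqref{rlow}.

By \eqref{add}, the terms of $\delta(j+1)$ are proportional to those of $\beta(j)$. For $j\in\{a,a'\}$, Cauchy--Schwarz therefore gives
\[
\delta(j+1)\beta(j)=\Big(\sum_\ell\sqrt{p_\ell(1-p_\ell)\,u_{j+1}(\ell)(1-u_j(\ell))}\Big)^2\le\chi\,r(j+1,j)\le\chi r .
\]
Combining this with \eqref{rlow}, we get
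\begin{align*}
\delta(a+1)\beta(a')&\le\big(r+\delta(a'+1)\big)\beta(a')\le r\big(\beta(a')+\chi\big),\\
\delta(a+1)\beta(a')&\le\delta(a+1)\big(r+\beta(a)\big)\le r\big(\delta(a+1)+\chi\big).
\end{align*}

Next, \eqref{add} and $u_j\le u_{j+1}$ show that $u_{j+1}(\ell)\ge p_\ell$ for all $\ell$ if $j$ is high, and that $u_j(\ell)\le p_\ell$ for all $\ell$ if $j$ is low. In case (i) this gives $\beta(a')\le\beta(a'+1)+1\le\chi+1$. In case (ii) it gives $\delta(a+1)\le\delta(a)+1\le\chi+1$. In case (iii) it gives both $r\ge\beta(a')$ and $r\ge\delta(a+1)$.
\end{proof}

\subsection{The proof completed}
Let $t=(t_z)$ be a vector of stick numbers with sum $n-1$, and put $\pi(t)=\prod_z\pi(t_z)$. Let $I=\{z:t_z<H\}$. For $z\in I$, let $F_z$ be the value of $F$ after one particle is added to stick $z$. Write $\beta_z=\beta(t_z)$, $\Gamma_{zz'}=\Gamma(t_z,t_{z'})$ and $W=\sum_z\beta_z$. Note that $\beta_z=0$ for $z\notin I$.

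Apply Proposition \ref{bern}, taking for $\bar f$ the average of the $F_z$ with weights $\beta_z$. This gives
\[
\Var_\nu F\le\frac{156}Z\sum_t\pi(t)\,\frac1W\sum_{\{z,z'\}\subset I}\beta_z\beta_{z'}(F_z-F_{z'})^2 .
\]
On the other hand, by definition,
\[
\cK(F)=\frac1Z\sum_t\pi(t)\,\frac1V\sum_{\{z,z'\}\subset I}\Gamma_{zz'}(F_z-F_{z'})^2 .
\]
So \eqref{goal} follows if we prove, for each $t$, that
\begin{equation}\label{net}
\frac1W\sum_{\{z,z'\}\subset I}\beta_z\beta_{z'}(F_z-F_{z'})^2\le\frac Cm\sum_{\{z,z'\}\subset I}\Gamma_{zz'}(F_z-F_{z'})^2 .
\end{equation}
Summing \eqref{bd} over the sticks gives
\begin{equation}\label{W}
\sum_z\delta(t_z)=W-1,\qquad2W\ge1+V\chi .
\end{equation}

\smallskip\noindent{\bf Few particles: $n\le V/2$.}
Here $\chi=\rho\le\frac12$ and $w(0)=\sum_\ell p_\ell/(1-p_\ell)\le1$, so every $a$ is high. Also $\beta\le\rho=\chi$. Lemma \ref{pair}(i) and \eqref{W} give $\beta_z\beta_{z'}/W\le4\Gamma_{zz'}/V$. Since $m\le2V$, this proves \eqref{net}.

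\smallskip\noindent{\bf Many particles: $V/2<n\le HV/2$.}
We first show that $W\ge m/6$. The number $k$ is now the distance from $n$ to $V\Z$, so
\[
V\chi\ge\big|n-V\#\{\ell:p_\ell>\tfrac12\}\big|\ge k .
\]
If all $p_\ell\le\frac12$, then $\chi=\rho>\frac12$. Otherwise, since $\rho\le H/2$, there is an $h$ with $p_{h-1}>\frac12\ge p_h$. With $s=p_{h-1}/(1-p_{h-1})$ we then have $\chi\ge\frac12(s^{-1}+\theta s)\ge q$. In both cases $V\chi\ge\max\{k,qV/2\}$, and \eqref{W} gives $W\ge m/6$.

Put $A=4+8W/V$. Then $2\chi+1\le A$ and $A/W\le40/m$. Define
\begin{align*}
I_+&=\{z\in I:\ t_z\text{ is high},\ \delta(t_z+1)>2A\},\\
I_-&=\{z\in I:\ t_z\text{ is low},\ \beta_z>2A\},\\
I_0&=\{y\in I:\ \delta(t_y+1)+\beta_y\le A\}.
\end{align*}
By Lemma \ref{pair}, every pair that does not join $I_+$ to $I_-$ satisfies
\[
\beta_z\beta_{z'}/W\le2A\Gamma_{zz'}/W\le80\,\Gamma_{zz'}/m .
\]

We route the remaining pairs through $I_0$. We have $|I|>V/2$, because $n\le HV/2$. By \eqref{W}, the sum of $\delta(t_y+1)+\beta_y$ over $y\in I$ is at most $V+2W=AV/4$. Hence $|I_0|\ge V/4$.

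Let $z\in I_+$, $z'\in I_-$ and $y\in I_0$. Monotonicity of $\beta$ and $\delta$ gives $t_{z'}<t_y<t_z$. Then \eqref{rlow} gives
\[
\Gamma_{zy}\ge\tfrac12w(t_z)\delta(t_z+1)=\tfrac12\beta_z,\qquad\Gamma_{yz'}\ge\tfrac12w(t_y)\beta_{z'} .
\]
Moreover, $w(t_z)\le w(t_y)$ and $\delta(t_z+1)\le2\delta(t_z)$. By \eqref{W}, it follows that $\sum_{z\in I_+}\beta_z\le2w(t_y)W$.

Now use $(F_z-F_{z'})^2\le2(F_z-F_y)^2+2(F_y-F_{z'})^2$ and average over $y\in I_0$. We obtain
\begin{multline*}
\frac1W\sum_{z\in I_+,\,z'\in I_-}\beta_z\beta_{z'}(F_z-F_{z'})^2\\
\le\frac8V\sum_{y\in I_0}\Big[2\sum_{z\in I_+}\Gamma_{zy}(F_z-F_y)^2+4\sum_{z'\in I_-}\Gamma_{yz'}(F_y-F_{z'})^2\Big].
\end{multline*}
Each pair occurs at most once on the right side, and $1/V\le2/m$. This proves \eqref{net}, and with it Theorem \ref{MF}.\qed

\section{Proof of the Upper Bound on the Gap}

We show that $\tau$ is bounded below by a constant times each of the three terms in Theorem \ref{main}.

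Given $h\in\{0,\dots,H\}$, a \emph{defect} is a hole in a layer $\ell<h$ or a particle in a layer $\ell\ge h$. Let $\cI$ be the set of bonds between the layers $h-1$ and $h$. It is empty if $h=0$ or $h=H$.

\subsection{Horizontal diffusion}
\begin{Le}\label{U2}
$\tau\ge cL^2/\theta$.
\end{Le}
\begin{proof}
\emph{Case $L\le8d$.} We choose a configuration $\alpha$ with $\nu(\alpha)\le\frac12$ in which no particle can jump down. If $V$ does not divide $n$, fill the layers from the bottom. Permuting the incomplete layer shows that $\nu(\alpha)\le\frac12$.

If $n=hV$, fill the first $h$ layers. Then move one particle from layer $h-1$ to a site of layer $h$ that is not its neighbour. Such a pair of sites exists, because $-v\notin\mathcal S_\sigma$ whenever $0\ne v\in\mathcal S_\sigma$. The resulting configuration has smaller weight than the flat one, so again $\nu(\alpha)\le\frac12$.

In both cases at most $3dV$ upward jumps are possible. The indicator $f$ of $\alpha$ therefore satisfies $\cD(f)\le3dV\theta\nu(\alpha)$ and $\Var_\nu f\ge\nu(\alpha)/2$. This suffices, since $L$ is bounded.

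\emph{Case $L>8d$.} By \eqref{Db}, the density $\bar\rho_\ell=\nu(\alpha_{(z,\ell)})$ is nonincreasing in $\ell$. Let $h=\#\{\ell:\bar\rho_\ell>\frac12\}$, and let $E>0$ be the expected number of defects. For distinct sites $x,x'$ of layer $\ell$, \eqref{v} and (B2) give
\[
\nu(v_\ell)=\nu\big(\alpha_x(1-\alpha_{x'})\big)\ge\bar\rho_\ell(1-\bar\rho_\ell).
\]
Hence $E\le2V\sum_\ell\nu(v_\ell)$. Let $\phi(x)$ be the first coordinate of $z_x$, and put
\[
f=\sum_x\phi(x)\alpha_x-\sum_{(x,y)\in\cI}(\phi(y)-\phi(x))(1-\alpha_x)\alpha_y .
\]
We have $|\nabla_bf|\le C$ for every bond. Suppose $b=(x,y)$ with $\alpha_x=1$ and $\alpha_y=0$. If $b\notin\cI$, then $x$ or $y$ is a defect. If $b\in\cI$ and no neighbour of $x$ or $y$ is a defect, then the two sums in $f$ change by the same amount, so $\nabla_bf=0$. By \eqref{Db}, it follows that $\cD(f)\le C\theta E$.

Condition on $M$, and let $\bar\alpha_x$ be the centered variables. Up to an additive constant,
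\[
f=\sum_x\tilde\phi(x)\bar\alpha_x+\sum_{(x,y)\in\cI}(\phi(y)-\phi(x))\bar\alpha_x\bar\alpha_y,\qquad|\tilde\phi-\phi|\le d .
\]
The two sums are orthogonal, because the layers are independent. The standard deviation of $\phi$ over a layer is $\sqrt{(L^2-1)/12}\ge L/4$, so that of $\tilde\phi$ is at least $L/8$. Thus
\[
\Var_\nu f\ge\frac{L^2}{64}V\sum_\ell\nu(v_\ell)\ge\frac{L^2E}{128}.\qedhere
\]
\end{proof}

\subsection{Vertical relaxation}
\begin{Le}
$\tau\ge c\xi^2$.
\end{Le}
\begin{proof}
By Lemma \ref{U2} we may assume $\xi\ge8$. Let $j=\lfloor\xi/4\rfloor$. Then $2j+2\le\xi\le H$, and $\theta^{j+1}\ge(1-1/\xi)^\xi\ge\frac14$.

For sites $x,y$ in different layers $\ell,\ell'$, the probability $P(\ell,\ell')=\nu(\alpha_x\ne\alpha_y)$ depends only on the layers. Put $\Pi_i=\sum_\ell P(\ell,\ell+i)$ and $f=\sum_x\ell_x\alpha_x$. Then $\cD(f)\le dV\Pi_1$. For each $\ell\le H-2$, one of the layers $\ell+j+1$ and $\ell-j$ exists. The triangle inequality through that layer gives $\Pi_1\le2(\Pi_j+\Pi_{j+1})$.

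Let $i\in\{j,j+1\}$. According to the parity of $\lfloor\ell/i\rfloor$, the pairs $\{(z,\ell),(z,\ell+i)\}$ form two families, each made of disjoint pairs. Fix one family. Condition on the number of particles in each of its pairs and on all other sites. The pairs are then independent, and a pair with one particle contributes $i^2\theta^i/(1+\theta^i)^2\ge i^2/16$ to the variance of $f$. Hence $\Var_\nu f\ge i^2V\Pi_i/32$, and so $\Var_\nu f\ge cj^2\cD(f)$.
\end{proof}

\subsection{Recombination of defects}
\begin{Le}
$\tau\ge cRV/(\theta m)$.
\end{Le}
\begin{proof}
By Lemma \ref{U2} we may assume that $m\le RV/(C_0L^2)$, where $C_0=C_0(d)$ is large. This forces $d\ge3$, $q\le\frac12$ and $k\le V/2$. It also forces $L$ to be large.

Choose $h\in\{1,\dots,H-1\}$ with $|n-hV|=k$. In this proof, ``hole'' and ``particle'' refer to defects only. Their numbers are $J$ and $J+k$, in some fixed order, where $J\ge0$ is a nonconstant random variable.

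\smallskip\noindent\emph{Step 1: moments of $J$.}
Given $J$, the holes and the particles are independent conditioned Bernoulli sets, with weights $\theta^{h-1-\ell}$ and $\theta^{\ell-h}$ respectively. The probability $\nu(J=j)$ is proportional to $\theta^j$ times the product of their two normalizing sums.

For either set, $(i+1)Z_{i+1}/Z_i$ is the expected total weight of the complement of a sample of size $i$. It is at most $2V$. By (B3), it changes by at most $1$ when $i$ increases by $1$. Hence, on the range of $J$,
\[
(j+1)(j+k+1)\,\nu(J=j+1)=\theta A(j)\,\nu(J=j),
\]
where $0\le A\le4V^2$ and $|A(j+1)-A(j)|\le4V$. Put $G=J(J+k)$. Then, for any function $g$,
\[
\nu\big(G\,g(J)\big)=\theta\,\nu\big(A(J)g(J+1)\big).
\]
Taking $g=1$ gives $\nu(G)=\theta\nu(A(J))\le4\theta V^2$, so $\nu(J)\le2qV$. Taking $g(j)=j-\nu(J)$ gives
\[
\Cov(G,J)=\nu(G)+\theta\Cov(A(J),J)\ge\nu(G)-4\theta V\Var J .
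\]
By (B4), the third central moment of $J$ is at most $\Var J$ in absolute value. Therefore
\begin{equation}\label{mom}
\Cov(G,J)\le(1+k+2\nu(J))\Var J\le4m\Var J,\qquad\nu(G)\le8m\Var J .
\end{equation}

\smallskip\noindent\emph{Step 2: the test function.}
Put $|x-y|=\max\{1,\|z_x-z_y\|_\infty\}$. Let $r_0=\sqrt L$ if $d=3$, and $r_0=2$ if $d\ge4$. Define
\[
\omega(r)=\min\Big\{1,\frac{\log r}{\log r_0}\Big\},\qquad\psi(r)=\omega(r+3)-\omega(\max\{1,r-3\}).
\]
Then $\psi(r)\le C/(r\log r_0)$, and $\psi(r)=0$ for $r\ge r_0+3$. Consequently
\begin{equation}\label{cap}
\sum_{v\in\Z^{d-1}}\psi\big(\max\{1,\|v\|_\infty\}\big)^2\le C/R .
\end{equation}
Let $f(\alpha)$ be the minimum of $\sum\omega(|\zeta-\zeta'|)$ over all matchings made of $J$ disjoint pairs $(\zeta,\zeta')$, where $\zeta$ is a hole and $\zeta'$ is a particle.

\smallskip\noindent\emph{Step 3: the Dirichlet form.}
Let $b=(x,y)$ be a bond with $\alpha_x=1$ and $\alpha_y=0$.

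If $b\notin\cI$, the exchange moves one defect, located at $x$ or $y$, by a horizontal distance of at most $1$. So either $\nabla_bf=0$, or $|\nabla_bf|\le\psi(|\zeta-\zeta'|)$ for some hole $\zeta$ and particle $\zeta'$ of $\alpha$, one of which is an endpoint of $b$.

If $b\in\cI$, the exchange creates a hole at $x$ and a particle at $y$. Since $\omega(|x-y|)=0$, we have $f(\alpha^{xy})\le f(\alpha)$. For a bound in the other direction, take an optimal matching of $\alpha^{xy}$. It covers at least one of $x$ and $y$. If only one of its pairs meets $\{x,y\}$, delete that pair; this gives $f(\alpha)\le f(\alpha^{xy})$.

Otherwise the matching contains pairs $(\zeta,y)$ and $(x,\zeta')$. Let $r_1\le r_2$ be their lengths. Replace them by the pair $(\zeta,\zeta')$, whose length is $r\le r_1+r_2+1$. This gives a matching of $\alpha$, at the extra cost $\omega(r)-\omega(r_1)-\omega(r_2)$.
\begin{itemize}
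\item If $r_1\ge3$, then $r\le r_1r_2$, and the extra cost is not positive.
\item If $r_1\le2$, then $r_2\ge r-3$, and the extra cost is at most $\psi(r)$. In this case $\zeta$ or $\zeta'$ is within distance $2$ of an endpoint of $b$.
\end{itemize}

Each pair $(\zeta,\zeta')$ is used in these bounds by at most $C$ bonds. Holes and particles lie in different layers, which are independent and uniform given $M$. So \eqref{Db}, \eqref{cap} and \eqref{mom} give
\begin{equation}\label{Df}
\cD(f)\le C\theta\,\nu\Big(\sum_{\zeta,\zeta'}\psi(|\zeta-\zeta'|)^2\Big)\le\frac{C\theta\,\nu(G)}{RV}\le\frac{C\theta m}{RV}\Var J .
\end{equation}

\smallskip\noindent\emph{Step 4: the variance.}
The function $Y=J-f$ is the maximum of $\sum(1-\omega(|\zeta-\zeta'|))$ over matchings of any size. Put $\bar Y(j)=\nu(Y\mid J=j)$ and $\eta=(2r_0+1)^{d-1}/V$.

By (B3), we can couple $\nu(\cdot\mid J=j)$ and $\nu(\cdot\mid J=j+1)$ so that one hole and one particle are added. Apply an independent uniform permutation to each layer, the same in both configurations. Each new defect then has a uniform horizontal position, independent of the defects of the other kind.

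Each new defect increases $Y$ by at most $1$, and it can do so only if a defect of the other kind lies within distance $r_0$. Hence
\[
\bar Y(j+1)-\bar Y(j)\le2\eta(j+k+1).
\]
It follows that $2\eta j(j+k)-\bar Y(j)$ is nondecreasing in $j$. By \eqref{mom},
\[
\Cov(Y,J)\le2\eta\Cov(G,J)\le8\eta m\Var J .
\]
Our assumption on $m$ gives $\eta m\le C/C_0$, which is at most $\frac1{16}$ for large $C_0$. Thus $\Cov(f,J)\ge\frac12\Var J$, and therefore $\Var_\nu f\ge\frac14\Var J$. Together with \eqref{Df}, this proves the lemma.
\end{proof}

The three lemmas and \eqref{tau} give the upper bound on the gap. This completes the proof of Theorem \ref{main}.

\end{document}
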